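# Devaney Chaos in Business Cycles Under Weak Exogenous Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study economic models with a stable cycle, or a stable quasi-periodic torus, that receive weak shocks from a chaotic source. A time delay is allowed. Under a nonresonance condition and a condition on the averaged phase response, we prove that the whole attractor is chaotic in the sense of Devaney for every sufficiently small nonzero shock amplitude. The sensitivity constant does not shrink with the amplitude. For a single cycle, the response condition is necessary and sufficient for the quantitative form of the result, and periodic responses multiply at the full entropy rate of the source. We verify the condition at every irrational frequency for shocks timed by the logistic map, and deduce chaotic business cycles in the Kaldor–Kalecki model with delay. An example shows that the known theorem on chaotic business cycles fails without an additional assumption.

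**Keywords:** Business cycle models; Exogenous shocks; Devaney chaos; Entrainment by chaos; Phase response; Time delay

## 1 Introduction

Booms and recessions recur, but they never repeat exactly. One deterministic explanation is that an economy with a regular cycle of its own receives shocks from a chaotic source. Akhmet, Akhmetova and Fen [1] developed this idea. Their Theorem 2.1, which rests on [2], states that small chaotic shocks produce sensitivity and infinitely many unstable periodic solutions near a stable limit cycle of an ordinary differential equation.

Several questions were left open. The preprint version of [2] singles out transitivity and density of periodic motions, the other two ingredients of Devaney's chaos [3], as a harder problem. Tori in [2] and delay equations in [1] are treated only by simulation. Devaney chaos is known to be replicated near stable equilibria [4, 5], and later work concerns other kinds of chaos or a homoclinic orbit of the unperturbed model [6, 7]. Near an equilibrium, the shock path determines the bounded response. Near a cycle it does not, because the phase is neutral.

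The phase dynamics is a skew product, and transitive skew products have a large literature. Bonatti and Díaz [8] introduced blenders, and Gorodetski and Ilyashenko [9] found open sets of circle skew products with dense attracting and repelling periodic orbits. Further examples and criteria appear in [10–13]. Recent work studies the alternative between transitivity and trapping regions [14], and mixing in one-parameter Hamiltonian unfoldings [15]. These results construct suitable perturbations, impose conditions on the fibre maps at a fixed parameter, or concern Hamiltonian systems. To our knowledge, they do not decide whether a prescribed dissipative equation with prescribed shocks is chaotic for all small amplitudes.

We give such a criterion, in terms of the unperturbed cycle and the shocks alone. It yields all three ingredients of Devaney's chaos, and it covers delays and tori. We also show that the periodic part of Theorem 2.1 in [1] is false as stated.

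Two tools are borrowed. The reduction to the phase uses the graph transform and strong holonomies [16]. Choosing symbols successively so that a small set expands, and then steering that set, is an idea of [9, 12]. Our contributions are the criterion, the proof that it suffices uniformly as the amplitude tends to zero, and its verification for concrete shocks.

### 1.1 Organization of the paper

Section 2 states the results and the counterexample. Section 3 contains the proofs. Section 4 verifies the criterion for several kinds of shocks, and Section 5 treats economic models. Synchronization is discussed in Section 6.

## 2 The Input-Output Setting and the Main Results

Let $B$ be smooth and $\tau\ge0$. The *base system* and the *replicator* are
$$z'(t)=B(z(t),z(t-\tau)),\tag{1}$$
$$y'(t)=B(y(t),y(t-\tau))+\varepsilon I(t),\qquad y(t)\in\mathbb R^n.\tag{2}$$
The state at time $t$ is the segment $y_t\in E=C([-\tau,0],\mathbb R^n)$. Put $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

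The *generator* is the shift $\sigma$ on the set $\Sigma$ of bi-infinite paths in a strongly connected directed graph with finitely or countably many edges. Each $x\in\Sigma$ has a duration $r(x)$ and produces a shock path $I_x$. Write $t_N(x)=\sum_{0\le j<N}r(\sigma^jx)$. If $\sigma^Nx=x$, we call $t_N(x)$ a *period of the generator*.

We use four conditions.

**(A1)** There are $\omega\in\mathbb R^d$ and a smooth $\gamma:\mathbb T^d\to\mathbb R^n$ such that every $\gamma(\theta+\omega t)$ solves (1), and the segments $\Gamma(\theta)=\gamma(\theta+\omega\,\cdot)$ embed $\mathbb T^d$ in $E$. Let $B_1(\theta),B_2(\theta)$ be the partial derivatives of $B$ at $(\gamma(\theta),\gamma(\theta-\omega\tau))$. There is a smooth $d\times n$ matrix function $Z$ on $\mathbb T^d$ that solves the adjoint equation
$$DZ(\theta)\omega=-Z(\theta)B_1(\theta)-Z(\theta+\omega\tau)B_2(\theta+\omega\tau).$$
The operator
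$$\Pi(\theta)\varphi=Z(\theta)\varphi(0)+\int_{-\tau}^0(ZB_2)(\theta+\omega(s+\tau))\varphi(s)\,ds$$
satisfies $\Pi(\theta)D\Gamma(\theta)=\mathrm{Id}$. Solutions of the variational equation starting in $\ker\Pi(\theta)$ decay exponentially, uniformly in $\theta$.

**(A2)** We have $0<r_-\le r\le r_+<\infty$. The functions $I_x:\mathbb R\to\mathbb R^n$ are measurable and uniformly bounded, and $I_{\sigma x}(t)=I_x(t+r(x))$. For some $\beta\in(0,1)$,
$$|r(x)-r(x')|+\operatorname{dist}(I_x,I_{x'})\le C\beta^k$$
whenever $x$ and $x'$ agree on $[-k,k]$. Here $\operatorname{dist}(I,J)=\int_{\mathbb R}e^{-|t|}|I-J|\,dt$.

**(A3)** The vectors $\omega T$, where $T$ runs over the periods of the generator, generate a dense subgroup of $\mathbb T^d$.

**(A4)** The linear span of the matrices $DV(\theta)$, where $\theta\in\mathbb T^d$ and $V$ is an averaged response, contains a matrix whose eigenvalues all have negative real parts.

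An *averaged response* is a uniform limit
$$V(\theta)=\lim_{i\to\infty}\frac1{T_i}\int_0^{T_i}Z(\theta+\omega t)I_{x^i}(t)\,dt,\qquad T_i=t_{N_i}(x^i)\to\infty.$$
For an infinite graph, we require the vertices of $x^i$ at positions $0$ and $N_i$ to stay in a finite set. The averages are bounded in $C^2$, so the convergence holds in $C^1$.

For $d=1$, (A1) says that the cycle is *linearly stable*: the multiplier $1$ is simple and the others lie inside the unit circle [17, Ch. 8]. The function $Z$ is the phase response curve. Condition (A4) then says that some averaged response is not constant.

Condition (A2) holds for $I=\psi(X(t))$ when $\psi$ is Lipschitz and $X(t)$ runs over a horseshoe or another hyperbolic basic set of an autonomous or periodically forced equation. Such sets have Hölder codings [18], and solutions separate at most exponentially. Infinite graphs also admit the nonuniformly hyperbolic codings of [19].

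Let $\mathcal U$ be a small fixed neighborhood of $\Gamma(\mathbb T^d)$. Let $\mathcal A$ consist of the pairs $(x,y_0)$, where $y$ solves (2) with $I=I_x$ and $y_t\in\mathcal U$ for all real $t$. The Poincaré map on $\mathcal A$ is $F(x,y_0)=(\sigma x,y_{r(x)})$.

A periodic point of period $N$ is *phase-repelling with rate $\chi>0$* if, with the shock path held fixed, its return map locally expands phase distances by a factor of at least $e^{\chi N}$. Such a solution is unstable even for the replicator alone. *Phase-attracting* points are defined by contraction by $e^{-\chi N}$.

**Theorem 2.1.** *Suppose that (A1)–(A4) hold. There are positive numbers $\varepsilon_0,c,\epsilon_1,\Delta$ such that the following hold whenever $0<|\varepsilon|<\varepsilon_0$.*

1. *The set $\mathcal A$ is homeomorphic to $\Sigma\times\mathbb T^d$ and attracts exponentially all solutions starting in $\mathcal U$.*
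2. *Any two nonempty open subsets of $\mathcal A$ are visited by one phase-repelling periodic orbit, and also by one phase-attracting periodic orbit, both with rate $c|\varepsilon|$. In particular, $F$ is transitive and both kinds of periodic points are dense.*
3. *Every neighborhood of every point of $\mathcal A$ contains a point whose response differs from that of the given point by more than $\epsilon_1$ throughout a future time interval of length $\Delta$.*
4. *If $r$ is constant and the graph is aperiodic, then $F$ is topologically mixing.*
5. *If $d=1$ and the graph is finite, then the number of $x\in\Sigma$ carrying a periodic point of $F$ of period at most $k$ is $e^{hk+o(k)}$, where $h$ is the topological entropy of $\sigma$.*

**Theorem 2.2.** *Let $d=1$, let the graph be finite, and assume (A1)–(A3). Assertion 2 holds for some $c>0$ and all small $\varepsilon\ne0$ if and only if (A4) holds. If (A4) fails, the rates of all periodic orbits are uniformly $o(\varepsilon)$.*

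### 2.1 Why additional conditions are needed

Theorem 2.1 of [1] assumes an orbitally stable cycle, bounded vector fields, a Lipschitz function $B$, and a sensitive generator with a period-doubling cascade. The input is $\psi(X(t))$ with $|\psi(X)-\psi(X')|\ge L_\psi|X-X'|$.

Take any generator meeting these assumptions that has the form $X'=G_0(X)+\mathbf b\cos t$ in $\mathbb R^m$, with $\mathbf b\neq0$. After rescaling time and cutting off far from its attractor, the Van der Pol generator of [1] has this form. For $(u,s,w)\in\mathbb C\times\mathbb R\times\mathbb R^m$, consider
$$u'=\varrho\,(1-|u|^2+i\sqrt2)\,u,\qquad s'=\varrho\,\big[(1-|u|^2)^2-|u|^2s\big],\qquad w_j'=-\tanh w_j+\varepsilon X_j(t).$$
Here $\varrho(u,s)>0$ is smooth, equals $1$ near the circle $\{|u|=1,s=0\}$, and decays exponentially together with its gradient. All the assumptions just listed hold.

The circle is the only closed orbit of the $(u,s)$ system, which has no equilibria. Its period is $\sqrt2\,\pi$. If a response had period $T$, then $T\in\sqrt2\,\pi\mathbb Z$. For $\varepsilon\ne0$, the last equation would make $X$ periodic with the same period, forcing $T\in2\pi\mathbb Z$. Hence **there is no periodic response for any $\varepsilon\ne0$**. In this example $ZI=0$, so (A4) fails.

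Nor can (A3) be omitted. Take $d=\omega=r=1$, and let $I_x$ be a small chaotic perturbation of a $1$-periodic signal whose averaged response changes sign. By formula (3) below, an arc of phases is mapped into its own interior for every $x$. This excludes transitivity.

## 3 Extension of Devaney Chaos

Replacing $I$ by $-I$ if necessary, we take $\varepsilon\ge0$. Constants $C$ do not depend on $\varepsilon$ or on the shock path.

### 3.1 Reduction to the phase

By the implicit function theorem, every state near the torus is uniquely $\Gamma(\theta)+v$ with $\Pi(\theta)v=0$ and $v$ small. Its *phase* $\theta=\Theta(\varphi)$ is smooth, and $D\Theta(\Gamma(\theta))=\Pi(\theta)$. We take $\mathcal U=\{|v|<\rho\}$ with $\rho$ small.

**Lemma 3.1.** *For small $\varepsilon$, the initial states of the solutions that never leave $\mathcal U$ form an exponentially attracting graph $v=h_I(\theta)$. For some $b>0$,*
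$$\sup|h_I|+\operatorname{Lip}h_I\le C\varepsilon,\qquad \sup|h_I-h_J|\le C\operatorname{dist}(I,J)^b.$$
*In the coordinates $(x,\theta)$, we have $F(x,\theta)=(\sigma x,f_x(\theta))$, where*
$$f_x(\theta)=\theta+\omega r(x)+\varepsilon g_x(\theta)+R_x(\theta),\qquad g_x(\theta)=\int_0^{r(x)}Z(\theta+\omega t)I_x(t)\,dt,\tag{3}$$
*and $\sup|R_x|+\operatorname{Lip}R_x\le C\varepsilon^2$.*

**Proof.** Start (2) at $\Gamma(\theta)+(\mathrm{Id}-D\Gamma(\theta)\Pi(\theta))v$, for an arbitrary small $v\in E$. Let $(\hat\theta,\hat v)$ be the coordinates at time $t$. They are smooth in $(\theta,v,\varepsilon)$, with bounds uniform in $I$ and in bounded $t$ [17, Ch. 2].

If $\eta$ solves the variational equation with forcing $I$, the adjoint equation gives
$$\frac d{dt}\,\Pi(\theta+\omega t)\eta_t=Z(\theta+\omega t)I(t).$$
Thus $\partial_v\hat\theta=0$ at $v=0$, $\varepsilon=0$, and Taylor's formula yields
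$$\hat\theta=\theta+\omega t+\varepsilon\int_0^tZ(\theta+\omega s)I(s)\,ds+P,$$
$$|P|+|\partial_\theta P|\le C(|v|+\varepsilon)^2,\qquad |\partial_vP|\le C(|v|+\varepsilon).\tag{4}$$
By (A1), we can fix $t_0\ge r_+$ and then $\rho$ so that, at $t=t_0$,
$$|\hat v|\le\tfrac14|v|+C\varepsilon,\qquad|\partial_v\hat v|\le\tfrac14,\qquad|\partial_\theta\hat v|\le C(|v|+\varepsilon).$$

Consider graphs with $|h|\le K_0\varepsilon$ and $\operatorname{Lip}h\le K_1\varepsilon$, where $K_0=2C$ and $K_1=4C(K_0+1)$. On such a graph, $\theta\mapsto\hat\theta$ is a translation plus a map with Lipschitz constant $O(\varepsilon)$. It is therefore a homeomorphism. The image is a graph $\hat h$ of the same class, since
$$|\hat h|\le(K_0/4+C)\varepsilon,\qquad \operatorname{Lip}\hat h\le(1+O(\varepsilon))\big(K_1/4+C(K_0+1)\big)\varepsilon.$$
For any $|v|\le\rho$, we also have
$$|\hat v-\hat h(\hat\theta)|\le(\tfrac14+O(\varepsilon))|v-h(\theta)|\le\tfrac12|v-h(\theta)|.\tag{5}$$

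Push the zero graph from time $-kt_0$ to time $0$. By (5), these graphs converge to a graph $h_I$. Its points extend to entire solutions that stay $O(\varepsilon)$-close to the torus. Conversely, (5) shows that every entire solution in $\mathcal U$ starts on $h_I$. This characterization gives invariance under all time shifts, and (5) gives attraction.

Gronwall's inequality and (5) imply
$$\sup|h_I-h_J|\le C\sum_{k\ge0}2^{-k}\int_{-(k+1)t_0}^{-kt_0}|I-J|\,dt.$$
Each integral is at most $\min\{C,e^{(k+1)t_0}\operatorname{dist}(I,J)\}$. This gives the Hölder bound for any $b\in(0,1)$ with $e^{bt_0}<2$. Substituting $v=h_I(\theta)$ in (4) proves (3). $\square$

This proves assertion 1. Entire solutions in $\mathcal U$ are uniformly Lipschitz in time. After increasing $\beta<1$, we therefore have
$$\operatorname{Lip}f_x^{\pm1}\le e^{C\varepsilon},\qquad \sup|f_x^{\pm1}-f_{x'}^{\pm1}|+\|g_x-g_{x'}\|_{C^1}\le C\beta^k\tag{6}$$
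when $x,x'$ agree on $[-k,k]$. We use lifts to $\mathbb R^d$ when convenient.

Write $f_x^N=f_{\sigma^{N-1}x}\circ\dots\circ f_x$ and
$$a_N(x)=\omega t_N(x),\qquad G_N(x,\theta)=\sum_{0\le j<N}Dg_{\sigma^jx}(\theta+a_j(x)).$$
For fixed $N$, composition of (3) gives
$$f_x^N(\theta)-f_x^N(\theta')=\Big(\mathrm{Id}+\varepsilon\int_0^1G_N\big(x,\theta'+s(\theta-\theta')\big)\,ds\Big)(\theta-\theta')+O_N(\varepsilon^2|\theta-\theta'|).\tag{7}$$

The sequence $\theta_j=f_x^j(\theta_0)$ is called an *$x$-orbit*. Changing distant symbols has little effect on such orbits.

**Lemma 3.2.** *There is $C_1$ such that the following holds for all small $\varepsilon\ge0$. If $x,x'$ agree on $[-L,N+L)$, then for every $x$-orbit there is an $x'$-orbit with*
$$|\theta_j-\theta'_j|\le C_1\beta^{L+\min(j,N-j)},\qquad0\le j\le N.$$
*If they agree on $(-\infty,N+L)$, we may take $\theta_0'=\theta_0$, with the bound $C_1\beta^{L+N-j}$.*

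**Proof.** In the second case, (6) bounds the difference by
$$\sum_{i<j}C\beta^{L+N-i}e^{C\varepsilon(j-i)}\le C'\beta^{L+N-j},$$
provided $\beta e^{C\varepsilon}\le\sqrt\beta$. Similarly, if two sequences agree on $[-L,\infty)$, orbits with the same phase at time $N$ differ by at most $C'\beta^{L+j}$. For the first assertion, pass through the sequence that has the past of $x$ and the future of $x'$. $\square$

### 3.2 Shock episodes that steer and expand the phase

Every $DV$ has mean zero on $\mathbb T^d$. Hence a linear functional that is nonnegative on all the matrices $DV(\theta)$ vanishes on them. Their convex cone therefore equals their linear span.

By (A4), there is a convex combination $A=\sum c_iA_i$ with spectrum in the open right half-plane. Each $A_i$ is a limit of matrices $G_N(x,\theta^i)/N$ along segments allowed in the definition of an averaged response. The positive factors $t_N/N$ are absorbed in the coefficients. Lyapunov's theorem gives an inner product on $\mathbb R^d$ for which
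$$\mathfrak m(A):=\min_{|e|=1}\langle Ae,e\rangle=4\alpha>0.$$
We use this inner product from now on. The function $\mathfrak m$ is concave, superadditive and $1$-Lipschitz.

Let $C_2$ bound $Dg_x$ and its Lipschitz constant. Choose $\delta>0$ so that $12C_2\delta\le\alpha$ and balls of radius $20\delta$ embed in $\mathbb T^d$. Put $\delta_0=\delta/100$.

Fix a loop $\mathsf p$ of the graph, and a power $\mathsf P$ of it whose length $L$ satisfies $C_1\beta^L\le\delta_0$. A *block* is a loop that begins and ends with $\mathsf P$. A sequence *contains* the block $\mathsf w$ if it reads $\mathsf P\mathsf w\mathsf P$ on $[-L,|\mathsf w|+L)$. If it contains a concatenation of blocks, its appropriate shifts contain each of them. Put $\overline{\mathsf w}=\mathsf p^\infty\mathsf w\mathsf p^\infty$, with $\mathsf w$ starting at position $0$.

**Lemma 3.3.** *There are a finite set $\mathcal R$ of blocks, blocks $\mathsf u_1,\dots,\mathsf u_s$, and points $\xi_1,\dots,\xi_s$, all independent of $\varepsilon$, with the following properties.*

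*(a) For every $\xi\in\mathbb T^d$, some $\mathsf v\in\mathcal R$ satisfies $|a_{|\mathsf v|}(x)-\xi|\le\delta$ for all $x$ containing it. If $r$ is constant and the graph is aperiodic, the differences of the lengths of such blocks have greatest common divisor $1$.*

*(b) Suppose $x$ contains a* round $\mathsf v_1\mathsf u_1\cdots\mathsf v_s\mathsf u_s$ *of length $N$, with all $\mathsf v_k\in\mathcal R$. If $\theta+a_j(x)$ is within $10\delta$ of $\xi_k$ at the start of each $\mathsf u_k$, then $\mathfrak m(G_N(x,\theta))\ge1$.*

**Proof.** (a) A closed subsemigroup of a compact group is a subgroup. By (A3), there are thus loops $\mathsf p_i$, with periods $T_i$, and finitely many sums $\sum n_i\omega T_i$, $n_i\ge0$, that are $\delta/4$-dense.

Take one block containing a run $\mathsf p_i^{2K}$ for each $i$. Insert $n_i$ further copies of $\mathsf p_i$ in the middle of the $i$th run. By (A2), the total rotation changes by $\sum n_i\omega T_i+O(\beta^K)$. Choose $K$ so that the error is below $\delta/4$. By Lemma 3.2 with $\varepsilon=0$, the symbols outside $\mathsf P\mathsf v\mathsf P$ change the rotation by at most $2\delta_0$. This proves the first claim.

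In the aperiodic case there are blocks of every large length. If $r$ is constant, (A3) makes the vectors $N\omega r$ dense along every arithmetic progression of $N$. The lengths with $|N\omega r-\xi|<\delta$ therefore meet every residue class. Finitely many of them have differences with greatest common divisor $1$, and they also serve nearby $\xi$. Compactness completes (a).

(b) Extend a segment of length $N$ defining $A_i$ to a block $\mathsf u$, using connecting paths of bounded length. Lemma 3.2 with $\varepsilon=0$, together with (6), gives a point $\xi$ such that
$$G_{|\mathsf u|}(\overline{\mathsf u},\xi)=G_N(x,\theta^i)+O(1).$$
The error is bounded because the discrepancies decay geometrically from both ends of the segment.

Suppose $x'$ contains $\mathsf u$ and $|\theta-\xi|\le10\delta$. The unperturbed $x'$-orbit of $\theta$ stays within $11\delta$ of the $\overline{\mathsf u}$-orbit of $\xi$. For a long enough segment, it follows that
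$$\big\|G_{|\mathsf u|}(x',\theta)-|\mathsf u|A_i\big\|\le11C_2\delta|\mathsf u|+o(|\mathsf u|)\le\alpha|\mathsf u|.$$

Choose one such block for each $i$, with $\alpha|\mathsf u|\ge1+C_2\max_{\mathcal R}|\mathsf v|$. List these blocks with repetitions as $\mathsf u_1,\dots,\mathsf u_s$, so that the length-weighted average of the $A_i$ is within $\alpha$ of $A$. Then
$$\mathfrak m(G_N(x,\theta))\ge2\alpha\sum_k|\mathsf u_k|-sC_2\max_{\mathcal R}|\mathsf v|\ge1$$
for every round as in (b). $\square$

Let $N_*$ bound the lengths of rounds, put $c=1/(4N_*)$, and let $D(\xi)$ be the closed ball of radius $\delta$ about $\xi$. A block $\mathsf w$ is a *link from $\xi$ to $\xi'$* if, for every $x$ containing it, $(f_x^{|\mathsf w|})^{-1}$ maps $D(\xi')$ into the interior of $D(\xi)$ with Lipschitz constant at most $e^{-c\varepsilon|\mathsf w|}$. Links with matching endpoints can be concatenated.

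**Lemma 3.4.** *There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. Let $\mathsf u$ be any block, $(\theta_j)$ any $\overline{\mathsf u}$-orbit, $\xi'\in\mathbb T^d$, and $0<\eta<\delta/2$. There is a link $\mathsf w$ from $\theta_0$ to $\xi'$ that begins with $\mathsf u$. Moreover, if $x$ contains $\mathsf w$, every $x$-orbit that is in $D(\xi')$ at time $|\mathsf w|$ lies within*
$$\eta+2C_1\beta^{L+\min(j,|\mathsf u|-j)}$$
*of $\theta_j$ for $0\le j\le|\mathsf u|$.*

**Proof.** We append $m$ rounds to $\mathsf u$, one piece at a time. Suppose the current word is $\mathsf w'$ and $\mathsf u_k$ is due next. Let $\phi$ be the phase at time $|\mathsf w'|$ of the $\overline{\mathsf w'}$-orbit of $\theta_0$. Append a block of $\mathcal R$ for the vector $\xi_k-\phi$, followed by $\mathsf u_k$. After $m$ rounds, append in the same way a block $\mathsf v\in\mathcal R$ aimed at $\xi'$. Call the result $\mathsf w$.

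By the second part of Lemma 3.2, all later choices together change each phase $\phi$ by at most $\delta_0$. Now let $x$ contain $\mathsf w$. The first part of that lemma gives an $x$-orbit $(\theta_j^*)$ within $\delta_0$ of the $\overline{\mathsf w}$-orbit of $\theta_0$. Blocks in $\mathcal R$ have bounded length. So, for small $\varepsilon$, this orbit is within $2\delta$ of $\xi_k$ at the start of every $\mathsf u_k$, and within $2\delta$ of $\xi'$ at the end. The same two comparisons give
$$|\theta_j^*-\theta_j|\le2C_1\beta^{L+\min(j,|\mathsf u|-j)},\qquad0\le j\le|\mathsf u|.\tag{8}$$

Consider the ball of radius $5\delta$ about $\theta^*$ at the start of a round. Since the round has length at most $N_*$, every point of this ball satisfies the hypothesis of Lemma 3.3(b). By (7), the round expands distances in the ball by a factor of at least $1+\varepsilon/2$.

Now follow $D(\xi')$ backwards. It lies within $3\delta$ of $\theta^*_{|\mathsf w|}$, and hence within $4\delta$ of $\theta^*$ at the end of the last round. A set within $4\delta$ of $\theta^*$ at the end of a round is within $5\delta$ at its start, by (6). The expansion estimate therefore applies and shows that the set has in fact contracted. By induction, at time $|\mathsf u|$ it lies within
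$$4\delta(1+\varepsilon/2)^{-m}\tag{9}$$
of $\theta^*_{|\mathsf u|}$. Passing back through $\mathsf u$ enlarges distances by at most $e^{C\varepsilon|\mathsf u|}$.

For large $m$, the distance from $\theta_j^*$ is thus below $\eta$ throughout $\mathsf u$. The total Lipschitz constant is at most
$$e^{C\varepsilon(|\mathsf u|+|\mathsf v|)}(1+\varepsilon/2)^{-m}\le e^{-c\varepsilon|\mathsf w|},$$
again for large $m$. Together with (8) and $\eta+2\delta_0<\delta$, this proves the lemma. The restrictions on $\varepsilon$ involved only the fixed data of Lemmas 3.1–3.3, and not $\mathsf u$, $\eta$ or $m$. $\square$

### 3.3 Proofs of the theorems

**Proof of Theorem 2.1.** Let $U\subset\Sigma\times\mathbb T^d$ be open and $(x^0,\theta)\in U$. Choose a block $\mathsf u$ containing a long central piece of $x^0$, and the $\overline{\mathsf u}$-orbit whose phase at the center of that piece is $\theta$. Lemma 3.4, with small $\eta$, gives links from its initial phase $\theta_0$ to any prescribed point. Every orbit that ends in the terminal ball of such a link passes through $U$. We call these *links through $U$*.

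*Assertion 2.* Given open sets $U,U'$, take a link $\mathsf w$ through $U$ from $\theta_0$ to $\theta'_0$, and a link $\mathsf w'$ through $U'$ from $\theta_0'$ to $\theta_0$. Let $x$ be the periodic repetition of $\mathsf w\mathsf w'$. The inverse return map contracts $D(\theta_0)$ into its interior. Its fixed point gives a periodic orbit through both sets, phase-repelling with rate $c\varepsilon$.

For phase-attracting orbits, apply the argument to $F^{-1}$ on the reversed graph. We have
$$f_x^{-1}(\theta)=\theta-\omega r(x)-\varepsilon g_x(\theta-\omega r(x))+O(\varepsilon^2),$$
with the remainder estimated in the Lipschitz norm. Reversing a segment changes $G_N$ only by a sign and a translation of $\theta$. Hence (A3) and the span in (A4) are unchanged. We take the smaller of the two values of $c$ and of $\varepsilon_0$.

*Assertion 3.* Fix a sequence containing a link through $U$, and choose two terminal phases a distance $\delta$ apart. The two corresponding solutions start in $U$ and share a shock path. At a later time, their states are at least $\delta/\operatorname{Lip}\Theta$ apart. One of them is then at least half that distance from the given solution. All solutions on $\mathcal A$ have a common Lipschitz constant in time. This gives $\epsilon_1$ and $\Delta$ independent of $\varepsilon$.

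*Assertion 4.* Vary the last block $\mathsf v$ in Lemma 3.4. By Lemma 3.3(a), we get links from $\theta_0'$ to itself whose lengths have greatest common divisor $1$. Their concatenations have every sufficiently large length. Insert them between a link through $U$ and a link through $U'$. This gives orbits from $U$ to $U'$ of every sufficiently large duration.

*Assertion 5.* Extend any path of length $k$ to a block $\mathsf u$ of length $k+O(1)$. Divide the circle into equal arcs with lengths in $[\delta/4,\delta/2]$. Some arc $J$ has an image of length at least $\delta/4$ under $f_{\overline{\mathsf u}}^{|\mathsf u|}$. Let $\theta_0\in J$ be the preimage of the midpoint of that image.

Carry out the construction of Lemma 3.4 with $\xi'=\theta_0$, but choose $m$ only so that (9) is below $\delta_0$. Then $m$ is independent of $k$. Let $x$ repeat $\mathsf w$ periodically. At time $|\mathsf u|$, the preimage of $D(\theta_0)$ is within $3\delta_0$ of the midpoint.

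By Lemma 3.2, two $x$-orbits follow the endpoints of $J$ within $\delta_0$. At time $|\mathsf u|$ they enclose this preimage, since $\delta/8>4\delta_0$. They start in $D(\theta_0)$. By monotonicity, the inverse return map sends $D(\theta_0)$ into itself, so it has a fixed point.

Thus every path of length $k$ yields a periodic point of period at most $k+C_\varepsilon$. The sequence $x$ determines the path up to boundedly many choices. There are $e^{hk+o(k)}$ paths, which gives the lower bound. Counting all periodic sequences gives the upper bound. $\square$

**Proof of Theorem 2.2.** Sufficiency has just been proved. If every averaged response is constant, the Arzelà–Ascoli theorem gives $\sup_{x,\theta}|G_N(x,\theta)|/N\to0$. Given $\eta>0$, fix $N$ for which this quantity is below $\eta$. By (7), $\operatorname{Lip}(f_x^N)^{\pm1}\le e^{2\eta N|\varepsilon|}$ for small $\varepsilon$. No periodic orbit can then have a rate exceeding $2\eta|\varepsilon|$. $\square$

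## 4 Shocks That Satisfy the Criterion

Throughout this section, $d=1$ and $Z(\theta)=\sum_kZ_ke^{2\pi ik\theta}$.

### 4.1 A test using one homoclinic shock path

Let $x=\mathsf p^\infty\mathsf e\,\mathsf p^\infty$, where $\mathsf p$ and $\mathsf e$ are loops at the same vertex. Let $T$ be the period of $\mathsf p^\infty$. By (A2), the integrals of $|I_x(t)-I_x(t-T)|$ over unit intervals decay exponentially in both directions. We can therefore define the Melnikov-type coefficients
$$M_k=\int_{\mathbb R}Z_k\big(I_x(t)-I_x(t-T)\big)e^{2\pi ik\omega t}\,dt.$$

**Theorem 4.1.** *Assume (A1) and (A2). If $\omega T$ is irrational and $M_k\ne0$ for some $k\ne0$, then (A3) and (A4) hold.*

**Proof.** Condition (A3) is immediate. Put $\Omega=2\pi k\omega$ and consider
$$x'=\mathsf p^\infty\,\mathsf e\,\mathsf p^{m+l_1}\,\mathsf e\,\mathsf p^{m+l_2}\cdots,\qquad 0\le l_j\le l_*.$$
Choose $l_*$ so that the points $e^{i\Omega lT}$, $0\le l\le l_*$, are $1/10$-dense in the unit circle. Let $s_j$ be the time at which the $j$th copy of $\mathsf e$ begins, and put $W(t)=I_{x'}(t)-I_{x'}(t-T)$. In what follows, $o(1)$ refers to $m\to\infty$, uniformly in $j$ and in all the $l_j$.

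By (A2), $I_{x'}(s_j+\cdot)\to I_x$ locally in $L^1$. Also, the integral of $|W|$ over the time interval of a symbol decays geometrically with the distance of that symbol from the nearest $\mathsf e$. Hence the integral of $Z_kW(t)e^{i\Omega t}$ between the midpoints of the two runs adjacent to the $j$th copy is $e^{i\Omega s_j}M_k+o(1)$.

Again by (A2), $s_{j+1}=s_{j+1}^0+l_jT+o(1)$, where $s^0_{j+1}$ depends only on $m,l_1,\dots,l_{j-1}$. Fix a large $m$. We can then choose the $l_j$ successively so that each of these integrals, after the first, has real part at least $|M_k|/2$. Their sum grows linearly in time. Finally,
$$\int_0^tZ_kW(s)e^{i\Omega s}\,ds=(1-e^{i\Omega T})\int_0^tZ_kI_{x'}(s)e^{i\Omega s}\,ds+O(1).$$
A subsequence of the averages at times $s_j$ therefore converges to an averaged response whose $k$th Fourier coefficient is nonzero. $\square$

**Corollary 4.2.** *Assume (A1) and (A2), and suppose $Z_kI_x$ is not $T$-periodic for some $k\ne0$. Then Theorem 2.1 applies to the time-rescaled shocks $I(\lambda t)$ for all but countably many $\lambda>0$. For a planar ordinary differential equation, it suffices that $I_x$ is not $T$-periodic.*

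**Proof.** The Fourier transform of $Z_k(I_x(t)-I_x(t-T))$ is real analytic and not identically zero, so its zeros are isolated. Also, $\omega T/\lambda$ is rational for only countably many $\lambda$.

In the plane, $Z\gamma'=1$ and the tangent $\gamma'$ takes every direction. Thus $Z(\theta)\mathbf e$ takes both signs for each vector $\mathbf e\ne0$. So the $Z_k$ with $k\ne0$ cannot all annihilate a nonzero real vector. $\square$

In particular, in the plane, a horseshoe and the injective input function assumed in [1] suffice for all but countably many speeds of the generator.

### 4.2 Shocks timed by the logistic map

Let $\ell(\kappa)=\mu\kappa(1-\kappa)$, where $3<\mu\le4$ and $\mu^3(4-\mu)<16$. This range includes the value $\mu=3.8$ used in [1]. For an orbit $(\kappa_j)$, the relay shock of [1, 4] is
$$\nu(t)=\begin{cases}m_0,&2j+\kappa_{2j}<t\le2j+1+\kappa_{2j+1}\text{ for some }j,\\m_1,&\text{otherwise,}\end{cases}$$
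where $m_0\ne m_1$. We take $I=\nu\,\mathbf e$ for a fixed vector $\mathbf e\in\mathbb R^n$.

Put $\kappa_*=1-1/\mu$, $q=1/\mu$ and $J=(\ell(\mu/4),\mu/4)$. The assumption on $\mu$ ensures that $q$, $1/2$ and $\kappa_*$ belong to $J$. The inverse branches
$$b_\pm(z)=\tfrac12\pm\sqrt{\tfrac14-z/\mu}$$
are holomorphic on the simply connected domain $\mathcal D=(\mathbb C\setminus\mathbb R)\cup J$. The branch $b_+$ maps $\mathcal D$ into itself and fixes $\kappa_*$, with $|b_+'(\kappa_*)|=1/(\mu-2)<1$. By the Schwarz lemma, $b_+^j\to\kappa_*$ exponentially on compact sets. Also, $b_-(\kappa_*)=q$.

Fix a large $N$, and consider the sign sequences $(s_j)$ in which any two minus signs are separated by at least $N$ plus signs. The allowed compositions of branches contract exponentially near $\kappa_*$. Therefore
$$\kappa_j=\lim_{m\to\infty}b_{s_j}\circ\dots\circ b_{s_m}(\kappa_*)$$
defines orbits of $\ell$ that depend Hölder continuously on the signs. With $\sigma$ the shift by two signs and $r\equiv2$, this horseshoe satisfies (A2) with a finite aperiodic graph.

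**Theorem 4.3.** *For these shocks, all assertions of Theorem 2.1 hold for every linearly stable cycle such that $\omega$ is irrational and $Z(\theta)\mathbf e$ is not constant.*

**Proof.** Choose $k\ne0$ with $Z_k\mathbf e\ne0$. Put
$$\Omega=2\pi k\omega,\qquad\zeta=-e^{i\Omega},\qquad\Phi(z)=e^{i\Omega z}-e^{i\Omega\kappa_*}.$$
For a sequence with finitely many minus signs, integration by parts gives
$$M_k=Z_k\mathbf e\,(1-e^{2i\Omega})\,\frac{i(m_0-m_1)}{\Omega}\,S,\qquad S=\sum_{j\in\mathbb Z}\zeta^j\Phi(\kappa_j).$$
By Theorem 4.1, it is enough to find such a sequence with $S\ne0$. Suppose there is none.

The function $H(z)=\sum_{j\ge0}\zeta^{-j}\Phi(b_+^jz)$ is holomorphic on $\mathcal D$. Put $z_m=b_+^m(q)$. Compare the sequence whose only minus sign is at position $0$ with the sequence whose minus signs are at $0$ and $-m-1$, where $m\ge N$. Their sums differ by
$$\zeta^{-m-1}\big[H(b_+z_m)-H(b_-z_m)\big].$$
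Hence $H(z_{m+1})=H(1-z_{m+1})$. The points $z_m$ are distinct from $\kappa_*$ and converge to it. The identity theorem gives
$$H(z)=H(1-z)\quad\text{on the connected set }\mathcal D\cap(1-\mathcal D).\tag{10}$$

We test (10) at $z=\frac12+is$ as $s\to\infty$. First note that $b_+^2$ sends $\mathcal D\cap\{|z|\le4\}$ into a compact subset of $\mathcal D$. Indeed, the image is bounded. Any real limit point $p$ of it satisfies $p\ge\frac12$ and $\ell(p)\ge\frac12$, so $p\in[\frac12,b_+(\frac12)]\subset J$.

Next, $|b_+(z)|\le1+\sqrt{|z|}$. All iterates of $\frac12\pm is$ after the initial point therefore have modulus $O(\sqrt s)$. After $O(\log s)$ steps they enter the compact set just described, on which $H$ is bounded. Thus
$$H(\tfrac12\pm is)=\Phi(\tfrac12\pm is)+O(e^{C\sqrt s}).$$
But $|\Phi(\frac12+is)-\Phi(\frac12-is)|=2\sinh(|\Omega|s)$. This contradicts (10). $\square$

## 5 Economic Models

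### 5.1 The Kaldor–Kalecki model with time delay

We take the specification studied numerically in [1], with income $Y$ and capital $K$, and subject income to the relay shocks:
$$Y'=1.5\big[\tanh Y-0.25K-\tfrac43Y\big]+\varepsilon\nu(t),\qquad K'=\tanh Y(t-\tau)-0.5K.\tag{11}$$

**Theorem 5.1.** *Every linearly stable cycle of the unperturbed model (11) with irrational period becomes a chaotic business cycle, in the full sense of Theorem 2.1, for all small $\varepsilon\ne0$.*

**Proof.** Along the cycle, the components $(z_1,z_2)$ of $Z$ satisfy
$$z_1'=(2-1.5\operatorname{sech}^2Y)z_1-z_2(t+\tau)\operatorname{sech}^2Y,\qquad z_2'=0.375z_1+0.5z_2.$$
Suppose $z_1$ is constant. Periodicity forces $z_2=-0.75z_1$. The first equation becomes $(2-0.75\operatorname{sech}^2Y)z_1=0$, so $Z=0$. This contradicts $\Pi D\Gamma=1$. Hence $z_1$ is not constant, and Theorem 4.3 applies. $\square$

A cycle of rational period is covered after an irrational change of the time unit of the shocks.

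Linearly stable cycles arise at the Hopf point found in [20]. The characteristic equation is $(\lambda+\frac12)^2+\frac38e^{-\lambda\tau}=0$. Stability is first lost at $\tau_0=\sqrt8\,(\pi-2\arctan(1/\sqrt2))\approx5.404$, through a transversal crossing at $\pm i/\sqrt8$. The nonlinearity is odd, and the cubic coefficient of the normal form is
$$-\frac{3/2+m}{2+\tau_0m},\qquad m=\frac12+\frac{i}{\sqrt8}.$$
Its real part is negative. The bifurcating cycles are therefore linearly stable for $\tau$ slightly above $\tau_0$.

### 5.2 Constellations of economies

Suppose $d$ economies with linearly stable cycles receive shocks from one generator. Their product satisfies (A1). An averaged response of one economy extends, along a subsequence, to an averaged response $V(\theta)=(V_1(\theta_1),\dots,V_d(\theta_d))$ of the product. If $V_i$ is not constant, differences of values of $DV$ span the $i$th diagonal matrix unit. Thus (A4) holds for the product whenever it holds for each economy.

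In particular, let $d$ economies of Theorem 4.3 receive the same relay shock, with $1,\omega_1,\dots,\omega_d$ rationally independent. Their joint attractor $\Sigma\times\mathbb T^d$ is then Devaney chaotic and mixing.

The attraction of a chaotic cycle by an equilibrium, simulated in [1], is also covered. Let the cycle drive a second model with an exponentially stable equilibrium, through a small fixed coupling. The combined variational equation is block triangular. The combined cycle is therefore linearly stable, with phase response $(Z,0)$, and Theorem 2.1 applies to the pair.

## 6 Entrainment Versus Synchronization

Generalized synchronization requires any two responses to the same shock path, starting in a prescribed region, to converge to each other [21]. Its failure for chaotic cycles was observed numerically in [1].

Under (A1)–(A4), it fails in every open subset of $\mathcal A$. Such a subset contains a phase-repelling periodic point. Since the fibre return map is a homeomorphism, no other phase over the same shock path converges to that periodic orbit. This does not exclude synchronization for almost every shock path, which is a different question.

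## 7 Conclusion

Weak exogenous shocks make the entire attractor of a business cycle chaotic in Devaney's sense when (A1)–(A4) hold. The decisive condition is that some shock paths resonate with the phase response of the economy. Shocks timed by the logistic map do so at every irrational frequency, provided the response in the shocked direction is not constant. The resulting forecast errors reach a fixed size however small the shocks are.

The result has limits. The generator must have a Hölder symbolic coding, exact resonances violating (A3) are excluded, and necessity of (A4) is proved only for one cycle and a finite graph. The threshold $\varepsilon_0$ is not computed, so the particular amplitudes simulated in [1] are not certified here.
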